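\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\Delta}
\newcommand{\x}{\xi}
\newcommand{\z}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\stmt}[1]{\par\medskip\noindent\textsc{#1.}\ }

\begin{document}
\title{\textbf{The Left-Most Particle in the Heisenberg-Ising
Spin-$\frac12$ Chain: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saenz, Tracy, and Widom expressed the distribution of the left-most up-spin in
the XXZ chain on $\bZ$ as a contour integral containing the Izergin-Korepin
determinant, and then as a series of integrals over large contours. We give a
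short, self-contained proof of both formulas, for all real values of the
anisotropy $\D$. It uses neither the Bethe Ansatz formulas for the wave
function nor the antisymmetrization identity of Cantini, Colomo, and Pronko. A
single contour deformation is applied twice. The first application shows that at
time zero the integral can be computed with the Cauchy determinant in place of
the Izergin-Korepin determinant. The second produces the series.
\end{abstract}

\section{Introduction}

We study $N$ up-spins, or particles, in the Heisenberg-Ising (XXZ) spin-$\frac12$
chain on $\bZ$ with anisotropy $\D\in\mathbb R$. The particles start from
arbitrary sites $Y=\{y_1<\cdots<y_N\}$; the domain wall is the case $y_j=j$. With
$X_1(t)$ the position of the left-most particle at time $t$, the quantity of
interest is
\[ \cF_N(x,t)=\mathbb P_Y(X_1(t)\ge x),\qquad x\in\bZ. \]
Saenz, Tracy, and Widom \cite{STW} obtained two formulas for $\cF_N$. Their main
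result is the series expansion \cite[Theorem 4]{STW}, which they derive from the
single integral \cite[Theorem 2]{STW}. We prove both, using only Cauchy's theorem
and elementary properties of determinants.

\subsection{One-Point Function}

Set
\[ a(z,w)=1+zw-2\D z,\qquad b(z,w)=z+w-2\D zw,\qquad \ve(z)=z+z^{-1}-2\D, \]
and, with $W_0=1$,
\begin{equation}\label{W}
W_N(\x,\z)=\frac{\prod_{j,k}b(\x_j,\z_k)}{\prod_{j<k}a(\x_j,\x_k)\,a(\z_j,\z_k)}\,
\det\left(\frac{1}{(1-\x_j\z_k)\,b(\x_j,\z_k)}\right)_{j,k=1}^N .
\end{equation}
The determinant is that of Izergin and Korepin \cite{Iz,Ko}. We write $\cC_r$ for
the positively oriented circle $|z|=r$,\footnote{Every differential $d\x_j$ or
$d\z_k$ includes a factor $(2\pi\mi)^{-1}$.} and put
$\rho=|\D|+\sqrt{1+\D^2}$.

\stmt{Theorem A} If $R>\rho$ and $0<r<1/R$, then
\begin{equation}\label{A}
\cF_N(x,t)=\int_{\cC_R^N}\int_{\cC_r^N}W_N(\x,\z)\prod_j(\x_j\z_j)^{x-y_j-1}\,
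\me^{-\mi t(\ve(\x_j)-\ve(\z_j))}\,d^N\z\,d^N\x .
\end{equation}
The formula also holds with $\cC_R$ and $\cC_r$ interchanged, and with $\cC_R$
replaced by $\cC_r$.

\medskip
This is \cite[Theorem 2]{STW}. The inequality $R>\rho$ says that the poles coming
from the factors $a(\x_j,\x_k)$ lie inside $\cC_R$.

\subsection{Contour Deformations and the Series}

Let $\cT_n$ be the set of maps $\tau:\{1,\ldots,N\}\to\{0,1,\ldots,N\}$ that take
the value $0$ exactly $n$ times and every other value at most once. For
$\tau\in\cT_n$ let
\[ K_1=\tau^{-1}(0),\qquad K_2=\{1,\ldots,N\}\setminus K_1,\qquad
J_1=\{1,\ldots,N\}\setminus\tau(K_2). \]
Let $\sgn\tau$ be the sign of the permutation that agrees with $\tau$ on $K_2$ and
maps $K_1$ increasingly onto $J_1$. Listing the variables $\x_{J_1}$ and
$\z_{K_1}$ in increasing order of index, define
\begin{align}
I_N(\x,\z;\tau)&=\sgn\tau\cdot W_n(\x_{J_1},\z_{K_1})
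\prod_{j\in J_1}\x_j^{x-y_j-1}\me^{-\mi t\ve(\x_j)}
\prod_{k\in K_1}\z_k^{x-y_k-1}\me^{\mi t\ve(\z_k)},\label{I}\\
f(\x,\z;\tau)&=\prod_{k\in K_2}\Bigg(\x_{\tau(k)}^{\,y_k-y_{\tau(k)}-1}
\prod_{\substack{h>\tau(k)\\ h\ne\tau(k+1),\ldots,\tau(N)}}
\frac{a(\x_h,\x_{\tau(k)})}{a(\x_{\tau(k)},\x_h)}\;
\prod_{\substack{l>k\\ l\in K_1}}
\frac{b(\x_{\tau(k)},\z_l)}{\x_{\tau(k)}+\z_l-2\D}\Bigg).\label{f}
\end{align}

\stmt{Theorem B} If $R>\rho$ and $R'>R+2|\D|$, then
\begin{equation}\label{B}
\cF_N(x,t)=\sum_{n=0}^N\sum_{\tau\in\cT_n}\int_{\cC_R^N}\int_{\cC_{R'}^n}
I_N(\x,\z;\tau)\,f(\x,\z;\tau)\,\Big(\prod_{k\in K_1}d\z_k\Big)\,d^N\x .
\end{equation}

This contains \cite[Theorem 4]{STW}. The hypotheses there are $\D\ne0$ and a chain
of inequalities giving $R>2(1+2|\D|)$ and $R'>2R$; these imply ours since
$\rho\le1+2|\D|$. The way the sign is written in \cite{STW} is discussed in the
first remark of Section~\ref{s:series}.

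The proof in \cite{STW} has four parts. The first is the Tracy-Widom formula for
the wave function as a sum of $N!$ integrals over small contours \cite{TW1,TW2}
(see \cite{BCPS} for a proof by spectral theory). The second is a version of that
formula for large contours, proved in an appendix by pairing off permutations. The
third is the identity of Cantini, Colomo, and Pronko \cite{CCP} (see also
\cite{P}), which evaluates the resulting sum of $(N!)^2$ terms and gives
(\ref{A}). The fourth is a contour deformation leading from (\ref{A}) to
(\ref{B}).

Our observation is that the fourth part, suitably stated, makes the first three
unnecessary. We allow different configurations $Y,Y'$ in the exponents of $\x$ and
$\z$ in (\ref{A}). Antisymmetry then takes care of the time dependence
(Section~\ref{s:bethe}), and only $t=0$ remains. With all contours small, the
integral at $t=0$ is symmetric in $Y$ and $Y'$. With the $\z$-contours large, a
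rescaling shows that it is triangular and gives its diagonal
(Section~\ref{s:prob}). The deformation lemma (Section~\ref{s:contour}) says that
the two integrals are equal. A second application of the same lemma gives the
series (Section~\ref{s:series}).

The deformation lemma descends from \cite[Lemma 7.1]{STW}, where the cancellation
of poles by equal columns already appears; see also \cite{CDP}. We prove it in
full, in a form that serves both purposes. Checking a contour integral against a
free equation, boundary conditions, and initial data is the method of
\cite{TW1,BCS}. Other exact formulas for the edge of the XXZ chain are due to
St\'ephan \cite{St} for the domain wall, and to Krajnik \cite{Kr}, who uses the
Yang-Baxter equation to treat Bernoulli initial states and studies their
asymptotics. We do not consider asymptotic questions here.

\section{The XXZ Hamiltonian}\label{s:XXZ}

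Let $\cX_N=\{X\in\bZ^N:x_1<\cdots<x_N\}$ and let $e_X$ be the standard basis of
$\ell^2(\cX_N)$. The Hamiltonian
\[ H=\sum_{j\in\bZ}\Big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+
+\frac{\D}{2}(\sigma_j^3\sigma_{j+1}^3-1)\Big) \]
acts on $N$-particle states by
\begin{equation}\label{H}
(Hu)(Y)=\sum_{X\sim Y}\big(u(X)-\D\,u(Y)\big),
\end{equation}
where $X\sim Y$ means that $X$ arises from $Y$ by moving one particle to an empty
neighboring site. So $H$ is bounded, and its matrix is real and symmetric. The sum
in (\ref{H}) is finite, so $Hu$ is defined for every function $u$ on $\cX_N$. Let
$\Pi_x$ be the projection onto the span of the $e_X$ with $x_1\ge x$. The matrices
of $\me^{\pm\mi tH}$ are complex conjugates, and therefore
\begin{equation}\label{prob}
\cF_N(x,t)=\sum_{X:\,x_1\ge x}\big|\langle e_X,\me^{-\mi tH}e_Y\rangle\big|^2
=\langle e_Y,\me^{-\mi tH}\,\Pi_x\,\me^{\mi tH}e_Y\rangle .
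\end{equation}

Call $z\in\mathbb C$ \textit{small} if $|z|<1/\rho$ and \textit{large} if
$|z|>\rho$. With $z^*=2\D-1/z$ we have
\begin{equation}\label{star}
a(z,w)=z\,(w-z^*),\qquad b(w,z)=z\,(1-wz^*).
\end{equation}
If $a(z,w)=0$, then $z\neq0$ and $w+1/z=2\D$. Since $\rho-1/\rho=2|\D|$, it
follows that
\begin{equation}\label{nonzero}
a(z,w)\ne0\quad\text{when $z$ and $w$ are both small or both large.}
\end{equation}

\section{Bethe Ansatz Boundary Conditions}\label{s:bethe}

The following is the usual boundary condition computation \cite{YY,TW1,BCS},
carried out in the initial positions. Put $E(\x)=\sum_j\ve(\x_j)$.

\stmt{Lemma 3.1} Let $r<1/\rho$. For a continuous antisymmetric function $\Phi$ on
$\cC_r^N$ define
\[ u_\Phi(Y)=\int_{\cC_r^N}\frac{\Phi(\x)}{\prod_{j<k}a(\x_j,\x_k)}
\prod_j\x_j^{-y_j-1}\,d^N\x,\qquad Y\in\bZ^N. \]
Then $Hu_\Phi=u_{E\Phi}$ on $\cX_N$.

\begin{proof}
The value $u_{E\Phi}(Y)$ is the sum in (\ref{H}) extended over all $2N$ moves
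$y_j\to y_j\pm1$, allowed or not. The forbidden moves come in pairs, one pair for
each $j$ with $(y_j,y_{j+1})=(y,y+1)$ for some $y$. Showing only these two
coordinates, such a pair contributes
\[ u_\Phi(y,y)+u_\Phi(y+1,y+1)-2\D\,u_\Phi(y,y+1). \]
Under the integral sign the powers of $\x_j$ and $\x_{j+1}$ combine into
$(\x_j\x_{j+1})^{-y-2}\,a(\x_j,\x_{j+1})$. This cancels $a(\x_j,\x_{j+1})$ in the
denominator. The integrand is then antisymmetric in $\x_j,\x_{j+1}$, so the
contribution is zero.
\end{proof}

\section{Contour Deformations}\label{s:contour}

Moving the product in the numerator of (\ref{W}) into the columns of the
determinant gives
\begin{equation}\label{P}
W_N=\frac{P}{\prod_{j<k}a(\x_j,\x_k)\,a(\z_j,\z_k)},\qquad
P=\det\big(p_j(\z_k)\big)_{j,k=1}^N,\qquad
p_j(z)=\frac{\prod_{h\ne j}b(\x_h,z)}{1-\x_jz}.
\end{equation}
In particular the factors $b$ produce no poles. From (\ref{W}) we also see that
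$P$ is antisymmetric in each set of variables and that $W_N(\x,\z)=W_N(\z,\x)$.

\subsection{Moving One Contour}

Choose radii $r$ and $R'$ with
\begin{equation}\label{radii}
\rho+2|\D|<1/r<R'-2|\D| .
\end{equation}
Then $z^*$ is large whenever $0<|z|\le r$, and $|z^*|<R'$ when $|z|=r$.

\stmt{Lemma 4.1} Let $\x_1,\ldots,\x_N$ be distinct points of a circle $\cC_s$,
where either
\[ \text{(i)}\ \ s<1/R'\qquad\text{or}\qquad\text{(ii)}\ \ \rho<s<1/r. \]
Let $1\le k\le N$, let $\z_{k+1},\ldots,\z_N$ be distinct points of $\cC_{R'}$,
and for integers $y_1<\cdots<y_k$ set
\[ F=W_N(\x,\z)\prod_{l\le k}\z_l^{x-y_l-1}\me^{\mi t\ve(\z_l)}. \]
Then
\[ \int_{\cC_r^k}F\,d\z_1\cdots d\z_k=\int_{\cC_r^{k-1}}
\Big(\int_{\cC_{R'}}F\,d\z_k-\sum_{j=1}^N\Res_{\z_k=1/\x_j}F\Big)\,
d\z_1\cdots d\z_{k-1}, \]
where the sum over $j$ is omitted in case (i).

\begin{proof}
Fix distinct $\z_1,\ldots,\z_{k-1}\in\cC_r$ and expand the $\z_k$-contour from
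$\cC_r$ to $\cC_{R'}$. For $l>k$ the zero $1/(2\D-\z_l)$ of $a(\z_k,\z_l)$ lies
inside $\cC_r$ and is not crossed. The points $1/\x_j$ are crossed in case (ii),
where they are small, and are not crossed in case (i). The only other poles we
cross are the zeros $\z_k=\z_i^*$ of $a(\z_i,\z_k)$ for $i<k$, which are simple,
distinct, and large. It remains to show that the residue at each of these
integrates to zero.

Fix $i<k$ and write $z=\z_i$. We claim that the residue is an analytic function of
$z$ in the disc $|z|\le r$. By (\ref{star}) and (\ref{P}), apart from factors
independent of $z$, the residue is
\begin{equation}\label{string}
z^{y_k-y_i-1}\,(zz^*)^{x-y_k-1}\,\me^{\mi t(\ve(z)+\ve(z^*))}\cdot
\frac{z^{N-2}P}{\prod_{l\ne i,k}A_l(z)} .
\end{equation}
Here $\z_i=z$ and $\z_k=z^*$, and $A_l(z)$ is $z$ times the two factors $a$ in
(\ref{P}) that join $\z_l$ to $\z_i$ and to $\z_k$. We examine the three parts of
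(\ref{string}).

\smallskip\noindent\textbf{The prefactor.} It is analytic in the disc, because
$y_k>y_i$, because $zz^*=2\D z-1$ does not vanish there, and because
$\ve(z)+\ve(z^*)=z+z/(2\D z-1)-2\D$.

\smallskip\noindent\textbf{The numerator.} Each term of the determinant $P$
depends on $z$ through a product $p_j(z)\,p_m(z^*)$ with $j\ne m$. The factor
$b(\x_m,z)=z(1-\x_mz^*)$ of $p_j(z)$ cancels the denominator of $p_m(z^*)$, and so
\[ z^{N-2}\,p_j(z)\,p_m(z^*)=\frac{1}{1-\x_jz}\prod_{h\ne j,m}b(\x_h,z)
\prod_{h\ne m}\big(z\,b(\x_h,z^*)\big). \]
Both products are polynomials in $z$, and $|\x_jz|<1$. Hence $z^{N-2}P$ is
analytic in the disc.

\smallskip\noindent\textbf{The denominator.} For $l<k$ we have
$z\,a(\z_l,z^*)=z-\z_l$, so $A_l(z)$ is $z-\z_l$ times $a(z,\z_l)$ or $a(\z_l,z)$.
By (\ref{nonzero}) its only zero in the disc is $z=\z_l$. For $l>k$ we have
$A_l(z)=a(z,\z_l)\cdot z\,a(z^*,\z_l)$. The polynomial $z\,a(z^*,\z_l)$ is nonzero
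for $0<|z|\le r$ by (\ref{nonzero}), and equals $2\D-\z_l\ne0$ at $z=0$. So the
only zero of $A_l$ in the disc is the point where $z^*=\z_l$. These $N-2$ zeros
are simple, distinct, and different from $0$. At each of them two columns of $P$
coincide, and the numerator vanishes.

\smallskip
This proves the claim, so the residue has integral zero over $\z_i\in\cC_r$. We
may perform this integration first because the residue is bounded on
$\cC_r^{k-1}$. Indeed, the only factors of its denominator that vanish there are
the $\z_i-\z_l$ with $l<k$, and subtracting column $i$ of $P$ from each such
column $l$ shows that their product divides $P$.
\end{proof}

\subsection{Small and Large Contours}

For $Y,Y'\in\cX_N$ define
\[ G_t(\x,\z)=W_N(\x,\z)\prod_j\x_j^{x-y_j-1}\,\z_j^{x-y_j'-1}\,
\me^{-\mi t(\ve(\x_j)-\ve(\z_j))}. \]

\stmt{Corollary 4.2} The integrals of $G_t$ over $\cC_r^N\times\cC_r^N$, over
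$\cC_r^N\times\cC_R^N$, and over $\cC_R^N\times\cC_r^N$ have a common value, which
is the same for all $R>\rho$ and $0<r<1/R$.

\begin{proof}
By (\ref{nonzero}) and (\ref{P}), $G_t$ is analytic when the $\x_j$ are all small,
the $\z_k$ are all small or all large, and $0<|\x_j\z_k|<1$ for all $j,k$. Within
each of these two regions we may change the radii freely. To pass from the first
region to the second, put the $\x_j$ on $\cC_s$ with $s<1/R'$ and apply case (i)
of Lemma 4.1, with $Y'$ in place of $Y$, for $k=N,N-1,\ldots,1$.\footnote{Here and
in Section~\ref{s:series} the integrands are continuous on the contours, so the
null set where two variables coincide may be ignored.} For the third integral,
interchange $\x$ with $\z$, $Y$ with $Y'$, and $t$ with $-t$.
\end{proof}

\section{The Probability $\cF_N(x,t)$}\label{s:prob}

\subsection{Initial Condition}

For $r<1/\rho$ and $m,n\ge0$ let
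\[ M_{m,n}(Y,Y')=\int_{\cC_r^N}\int_{\cC_r^N}E(\x)^m\,E(\z)^n\,G_0(\x,\z)\,
d^N\z\,d^N\x. \]

\stmt{Lemma 5.1} $M_{0,0}$ is the matrix of $\Pi_x$.

\begin{proof}
Both matrices are symmetric, so we may assume that $d=\sum_j(y_j'-y_j)\ge0$. Take
$\rho<R<1/r$ and $0<\lambda\le1$. By Corollary 4.2 we may put the $\x_j$ on
$\cC_{\lambda r}$ and the $\z_k$ on $\cC_{R/\lambda}$. After rescaling,
\[ M_{0,0}(Y,Y')=\lambda^d\int_{\cC_r^N}\int_{\cC_R^N}W_N(\lambda\x,\z/\lambda)
\prod_j\x_j^{x-y_j-1}\z_j^{x-y_j'-1}\,d^N\z\,d^N\x. \]
Let $\lambda\to0$. Uniformly on the contours,
\[ \lambda\,b(\lambda\x_h,\z_k/\lambda)\to\z_k,\qquad
a(\lambda\x_j,\lambda\x_k)\to1,\qquad
\lambda^2a(\z_j/\lambda,\z_k/\lambda)\to\z_j\z_k. \]
The powers of $\lambda$ and of the $\z_k$ cancel in (\ref{P}), leaving
\[ W_N(\lambda\x,\z/\lambda)\to\det\left(\frac1{1-\x_j\z_k}\right). \]
Thus $M_{0,0}(Y,Y')=0$ if $d>0$. If $d=0$, it is the determinant with $j,k$ entry
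\[ \int_{\cC_r}\int_{\cC_R}\frac{\x^{x-y_j-1}\,\z^{x-y_k'-1}}{1-\x\z}\,d\z\,d\x
=\begin{cases}1&\text{if } y_j=y_k'\ge x,\\ 0&\text{otherwise,}\end{cases} \]
as one sees by expanding the geometric series. Since $Y$ and $Y'$ are increasing,
this determinant is $1$ when $Y=Y'$ and $y_1\ge x$, and is $0$ otherwise.
\end{proof}

\subsection{Distribution of the Left-Most Particle}

\begin{proof}[Proof of Theorem A]
Since $P$ is antisymmetric in the $\x_j$ and in the $\z_k$, Lemma 3.1 applies to
$M_{m,n}$ as a function of $Y$ and as a function of $Y'$. As $H$ is symmetric,
this gives $M_{m+1,n}=HM_{m,n}$ and $M_{m,n+1}=M_{m,n}H$. By Lemma 5.1,
\begin{equation}\label{moments}
M_{m,n}(Y,Y')=\langle e_Y,H^m\,\Pi_x\,H^n e_{Y'}\rangle .
\end{equation}
Take $Y'=Y$, multiply by $(-\mi t)^m(\mi t)^n/(m!\,n!)$, and sum over $m$ and $n$.
The sums converge absolutely because $H$ is bounded and $E$ is bounded on
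$\cC_r^N$. The right side becomes (\ref{prob}), and the left side becomes the
integral of $G_t$ over $\cC_r^N\times\cC_r^N$. Corollary 4.2 gives the other two
choices of contours.
\end{proof}

\section{Series Expansion}\label{s:series}

The residues in Lemma 4.1 are given by Korepin's recursion \cite{Ko}, used in this
setting in \cite{CCP,STW}.

\stmt{Lemma 6.1} With $W_{N-1}$ evaluated at the variables other than $\x_j$ and
$\z_k$,
\begin{equation}\label{res}
-\Res_{\z_k=1/\x_j}W_N=\frac{(-1)^{j+k}}{\x_j}\,
\prod_{h>j}\frac{a(\x_h,\x_j)}{a(\x_j,\x_h)}\,
\prod_{l>k}\frac{b(\x_j,\z_l)}{\x_j+\z_l-2\D}\;W_{N-1}.
\end{equation}

\begin{proof}
Only the $j,k$ entry of $P$ has a pole. Its residue is
$-\x_j^{-1}\prod_{h\ne j}b(\x_h,1/\x_j)$, and its cofactor is
$(-1)^{j+k}\prod_{l\ne k}b(\x_j,\z_l)$ times the determinant $P$ of the remaining
variables. Now substitute into (\ref{P}) the identities
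\[ \x_j\,b(\x_h,1/\x_j)=a(\x_h,\x_j),\qquad
\x_j\,a(\z_l,1/\x_j)=b(\x_j,\z_l),\qquad
\x_j\,a(1/\x_j,\z_l)=\x_j+\z_l-2\D. \]
They introduce $\x_j^{1-N}$ in both numerator and denominator, and the factors
with $h<j$ or $l<k$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $\x\in\cC_R^N$ the integrands in (\ref{B}) are analytic in the region
$|\z_k|>R+2|\D|$, $k\in K_1$. So we may increase $R'$ and choose $r<1/R$ such that
(\ref{radii}) holds.

Start from (\ref{A}) and apply case (ii) of Lemma 4.1 to $\z_N,\z_{N-1},\ldots,\z_1$
in turn. At the step for $\z_k$ each term splits. Either $\z_k$ moves to
$\cC_{R'}$, and we set $\tau(k)=0$; or we take minus the residue at $\z_k=1/\x_j$
for one of the $\x_j$ still present in $W$, and we set $\tau(k)=j$. In the second
case (\ref{res}) removes $\x_j$ and $\z_k$ from $W$ and introduces a factor that
does not involve $\z_1,\ldots,\z_{k-1}$. So in both cases Lemma 4.1 applies at the
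next step, to the variables still present. No $\x_j$ can be removed twice, and the
final terms are therefore indexed by $\tau\in\cT_0\cup\cdots\cup\cT_N$.

Consider the step for $k\in K_2$ and let $j=\tau(k)$. The variables present are
the $\x_h$ with $h\ne\tau(k+1),\ldots,\tau(N)$ and the $\z_l$ with $l\le k$ or
$l\in K_1$. So the two products in (\ref{res}) are those in the $k$th factor of
(\ref{f}). The exponentials in $\x_j$ and $\z_k$ cancel because
$\ve(1/\x_j)=\ve(\x_j)$, and the powers give
\[ \x_j^{-1}\,\x_j^{x-y_j-1}\,\x_j^{-(x-y_k-1)}=\x_j^{\,y_k-y_j-1}. \]
The signs are the cofactor signs for successively deleting row $\tau(k)$ and
column $k$, $k\in K_2$, from an $N\times N$ determinant, so their product is
$\sgn\tau$. Together with the factors in the variables that were never removed,
this is (\ref{I}).
\end{proof}

\noindent Remarks (not used above):
\begin{itemize}
\item If $\nu$ is the number of inversions of $\tau$ on $K_2$, then
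$\sgn\tau=(-1)^{\nu+\sum_{k\in K_2}(\tau(k)-k)}$. In \cite{STW} this sign is
printed as $(-1)^{\sum(\tau(k)-k)}$. The same notation is used there for the sign
of a bijection in the expansion of a determinant, and in Section 8 of that paper
it becomes the sign of a permutation. This is how we have read it. The factor
$(-1)^\nu$ cannot be dropped. For $Y=\{1,2,3\}$, $x=4$, $t=0$, and $c=2\D$, the
nonzero terms of (\ref{B}) with $\nu$ odd come from
$\tau=(2,1,0)$, $(3,0,1)$, $(2,0,1)$ and equal $c^4+2c^2$, $c^4+c^2$, $c^4-c^2$.
Reversing their signs would give $-6c^4-4c^2$ for a probability that is $0$.

\item The large contour formula for the wave function, which is an input in
\cite{STW}, is a consequence here. Take $n=0$ and $x\le y_1'$ in (\ref{moments}),
and sum over $m$ as before to obtain $\langle e_{Y'},\me^{-\mi tH}e_Y\rangle$.
Expand the integral as in the proof of Theorem B. Every term with
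$K_1\ne\emptyset$ vanishes, since its integrand is $O(|\z_k|^{-2})$ at infinity.
The terms with $K_1=\emptyset$ are the $N!$ integrals of \cite[Theorem 1a]{STW}.
\end{itemize}

\end{document}
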